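\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\ar}{\longrightarrow}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{Immersions of spheres in any codimension and algebraically constructible functions}
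\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider polynomial mappings $g_\lambda:\R^{n+1}\ar\R^m$, $2\le n<m$, which depend polynomially on a point $\lambda$ of a real algebraic set and immerse all small spheres centred at the origin. For all $n$ and $m$ we determine which homomorphisms from the group of regular homotopy classes to $\Z$, or to $\Z_2$, give an algebraically constructible function of $\lambda$ in every such family. Up to odd factors, the integer valued ones are the combinations of the intersection number, the normal degree minus one, and half of the Pontryagin number. In particular, the Smale invariant of immersions $S^{4j-1}\ar\R^{4j+1}$ has this property if and only if $j\le2$.
\end{abstract}

{\small
\noindent{\bf Keywords:} immersions of spheres, Smale invariant, algebraically constructible functions.

\noindent{\bf Mathematics Subject Classification (2020):} 14P25, 57R42, 55T15}

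\section{Introduction}

Algebraically constructible functions on a real algebraic set $\Lambda$ go back to McCrory and Parusi\'nski \cite{MP}. Parusi\'nski and Szafraniec \cite{PS} showed that they are the finite sums of signs of polynomials, and that the local degree in a polynomial family of germs is such a sum. This is a strong restriction. On an irreducible set it forces the parity to be generically constant, and it imposes further congruences modulo powers of $2$.

Karolkiewicz, Nowel and Szafraniec \cite{KNS} proved the same for Whitney's intersection number \cite{Wh} of a polynomial family $g_\lambda:\R^{n+1}\ar\R^{2n}$ restricted to small spheres, when $n$ is even. Later papers express the intersection number of a single mapping, and its analogue modulo $2$, by quadratic forms \cite{KNS2}, \cite{KS}, \cite{KN}. In lower codimension, N\'emethi and Pint\'er \cite{NP} computed the regular homotopy class of the immersion $S^3\ar S^5$ given by a holomorphic germ. We know of no constructibility theorem for real families in codimension below $n$.

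\medskip

Smale \cite{Sm} classified immersions $S^n\ar\R^m$ by an invariant $\Omega$ with values in the homotopy group $\Pi=\pi_n(V_{m,n})$ of a Stiefel manifold. This group vanishes for $m>2n$, so we assume that $2\le n<m\le2n$. It carries the following homomorphisms, defined in Section \ref{sec:smale}:
\begin{itemize}
\item the intersection number $\I_2$ modulo $2$, for all $n$ and $m$;
\item the intersection number $\I$, if $n$ is even and $m=2n$;
\item the normal degree minus one, $E$, if $n$ is odd and $m=n+1$;
\item half of the Pontryagin number, $P$, if $n=4j-1$ and $m\le6j-1$.
\end{itemize}

In this paper we show (Theorem \ref{main}) that all four are algebraically constructible in every polynomial family, and that the list is complete. A homomorphism $\Pi\ar\Z$ has this property exactly when an odd multiple of it is an integer combination of $\I$, $E$, $P$. A homomorphism $\Pi\ar\Z_2$ has it exactly when it equals $0$ or $\I_2$. The assertion about $\I$ is the theorem of \cite{KNS}.

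So the natural extension of that theorem to $\Omega$ itself is false. It holds for $S^3\ar\R^5$ and $S^7\ar\R^9$, but for $S^{11}\ar\R^{13}$ the least multiple of $\Omega$ which is always algebraically constructible is $8\Omega$ (Corollary \ref{codim2}). For $m=2n$, and in the first two of these cases, we also prove the converse: every algebraically constructible function occurs (Theorem \ref{converse}).

\medskip

To treat $P$ we count real and imaginary points together, as in Viro's encomplexed writhe \cite{Vi}, \cite{Ek}, and gain a factor $2$ by changing the sign of a small parameter, as in \cite{PS}, \cite{KNS}. To prove completeness we convert each step of the Adams filtration of a homotopy class into one parameter of a family. This uses shears of the kind introduced by Gromov and Winkelmann \cite{Gr}, \cite{Wi}, and a polynomial version of the Gromov--Eliashberg removal of singularities \cite{Gr}.

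\section{Preliminaries}

Let $\Gamma$ be an abelian group. We call $\phi:\Lambda\ar\Gamma$ {\em algebraically constructible} if $\phi=\sum\sgn(h_i)\gamma_i$ for finitely many polynomials $h_i$ and elements $\gamma_i\in\Gamma$. We call it {\em semialgebraically constructible} if it takes finitely many values and its level sets are semialgebraic.

All our fields contain $\R$, and $R$ denotes a real closed field. Homotopy classes, degrees and linking numbers of semialgebraic mappings are defined over $R$ and obey the same rules as over $\R$, see \cite{BCR}, \cite{DK}. {\em Generic} means lying outside a proper algebraic subset, defined over the algebraic closure of the field in question. A ball in $\R^N$ is Zariski dense over every such field, so generic parameters can be, and always will be, taken real.

If $Z\subset\Lambda$ is an irreducible algebraic subset, an ordering $\sigma$ of $K=\R(Z)$ gives a point of $Z$ over the real closure of $K$. So a semialgebraically constructible $\phi$ has a value $\phi(\sigma)$. Two such functions which agree at all orderings agree outside a proper algebraic subset of $Z$ \cite[Chapter 7]{BCR}.

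\begin{lemma}\label{criterion}
A semialgebraically constructible $\phi:\Lambda\ar\Gamma$ is algebraically constructible in each of the following cases:
\begin{itemize}
\item[(a)] for every irreducible $Z\subset\Lambda$ there are $a_i\in\R(Z)$ and $\gamma_i\in\Gamma$ such that $\phi(\sigma)=\sum\sgn_\sigma(a_i)\gamma_i$ for all $\sigma$;
\item[(b)] an odd multiple of $\phi$ is algebraically constructible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The hypothesis for one component of $\Lambda$ gives a polynomial $h\not\equiv0$ such that $\phi$ equals an algebraically constructible $\phi_1$ where $h\ne0$. By noetherian induction it equals such a function $\phi_2$ where $h=0$. Then $\phi=\sgn(h^2)\phi_1+(1-\sgn(h^2))\phi_2$.

(b) Twice the characteristic function of $\{h>0\}$ is $\sgn h+\sgn h^2$. So $2^N\phi$ is algebraically constructible for large $N$, and $2^N$ is prime to the odd factor.
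\end{proof}

Let $L=K((u_1))\cdots((u_l))$. Its natural valuation $v$ extends uniquely to the algebraic closure $\overline L$. For a vector $x$ put $v(x)=\min v(x_i)$. An ordering of $L$ consists of an ordering of $K$ and arbitrary signs of the $u_i$. Each $|u_i|$ is then smaller than all positive elements algebraic over the preceding field.

\begin{lemma}\label{count}
Let $G(x,w)=0$ be a square polynomial system over $L$ whose solutions over $\overline L$ are all simple, and let $r\in L\setminus\{0\}$. There are $a_i\in K\setminus\{0\}$ and monomials $u^{e_i}$ such that, for each ordering of $L$,
$$\sum\sgn\det DG(x,w)=\sum_i\sgn(a_iu^{e_i}),$$
where $(x,w)$ runs through the solutions in the real closure with $v(x)>v(r)$.
\end{lemma}

\begin{proof}
The solutions over $\overline L$ with $v(x)>v(r)$ form a finite Galois invariant set, so they define an \'etale $L$--algebra. By Hermite's theorem the left side is the signature of the form $f\mapsto\operatorname{Tr}(f^2\det DG)$ on this algebra. Diagonalize the form and replace each entry by its lowest term.
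\end{proof}

\section{The Smale invariant of an immersion}\label{sec:smale}

Put $d=n+1$. Let $V_{p,q}$ be the manifold of orthonormal $q$--frames in $\R^p$, $p>q$. It is a deformation retract of the space $\widetilde V_{p,q}$ of injective $p\times q$ matrices. It is a simple space, so base points in it play no role. For the topology of these manifolds and of the classical groups see \cite{MT}.

A {\em formal immersion} is a continuous field $B(x)$ of $m\times d$ matrices on $S^n$ such that $B(x)$ is injective on $x^\perp$. Its {\em Smale invariant} $\Omega(B)\in\Pi$ is the obstruction to deforming it to the derivative of the standard inclusion. An immersion $g|S^n$ has invariant $\Omega(Dg)$.

Let $\widehat B$ be $B$ with the row $x^T$ appended. This operation is the fibrewise stabilization, and for the standard inclusion it gives a null-homotopic mapping. Hence
\begin{equation}\label{stab}
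\Pi\ar\pi_n(V_{m+1,d})\quad\text{sends}\quad\Omega(B)\quad\text{to}\quad[\widehat B].
\end{equation}
This homomorphism is bijective for $m\ge n+2$. If $m=d$ then $V_{m,n}=SO(d)$, and $\Omega(B)=[B]$ whenever $\det B>0$.

For $m=2n$ the intersection number identifies $\Pi$ with $\Z$ or $\Z_2$, according as $n$ is even or odd \cite{Sm}. For any $m$, let $\I_2$ be the parity of the intersection number of the immersion regarded in $\R^{2n}$.

For $m=d$ even, let $E$ be the degree of the Gauss mapping minus one. It is the Euler number of the bundle over $S^d$ with clutching class $\Omega$.

For $n=4j-1$ the homomorphism $\Z=\pi_n(SO(6j))\ar\pi_n(V_{6j,4j})$ is a rational isomorphism, because $\pi_n(SO(2j))$ and $\pi_{n-1}(SO(2j))$ are finite. So there is a unique homomorphism $P:\pi_n(V_{6j,4j})\ar\Q$ whose value on a class coming from $SO(6j)$ is half of the Pontryagin number $p_j$ of the corresponding bundle over $S^{4j}$. If $m\le6j-1$, it defines $P$ on $\Pi$ by means of $V_{m,n}\subset V_{6j-1,n}\subset V_{6j,4j}$.

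The space $\pi_*(SO(l))\otimes\Q$ has a basis dual to the classes $p_i$, $2i<l$, and to the Euler class if $l$ is even. The exact sequence of the fibration $SO(m-n)\ar SO(m)\ar V_{m,n}$ therefore gives:

\begin{lemma}\label{basis}
Those of $\I$, $E$, $P$ which are defined for $(n,m)$ form a basis of $\operatorname{Hom}(\Pi,\Q)$. \hfill$\Box$
\end{lemma}

From now on homology is reduced and has coefficients in $\Z_2$. Denote by $F^k\Pi$ the set of classes of compositions
\begin{equation}\label{chain}
S^n\ar Y_k\ar Y_{k-1}\ar\cdots\ar Y_0=V_{m,n},
\end{equation}
where the $Y_i$ are connected pointed CW complexes and each $Y_i\ar Y_{i-1}$ is zero in homology. This is a form of the Adams filtration.

\begin{lemma}\label{filtration}
\begin{itemize}
\item[(a)] $\ker\I_2\subset F^1\Pi$.
\item[(b)] If $E$ is defined, there is $\tau\in F^1\Pi$ with $E(\tau)=\pm2$, and with $P(\tau)=0$ if $P$ is defined.
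\item[(c)] If $P$ is defined, there are $k\ge1$ and $\alpha\in F^k\Pi$ such that $P(\alpha)$ is an odd multiple of $2^k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The cohomology ring of $V_{m,n}$ is generated by one class in each of the degrees $m-n,\ldots,m-1$. The one of degree $n$ comes from $V_{2n,n}$, and its value on a sphere is $\I_2$.

(b) Take the clutching mapping of the tangent bundle of $S^d$. It is a product of the reflection in $x^\perp$ and a fixed reflection, so it factors through the covering $S^n\ar\RP^n$, which is zero in homology.

(c) Suppose that $Y$ is simply connected, of finite type, and that its cohomology is the free unstable algebra on an unstable module $M$ over the Steenrod algebra. Massey and Peterson \cite{MaP} construct a tower $\cdots\ar Y_1\ar Y$ of mappings which are zero in homology, and a natural spectral sequence with $E_2^{k,t}=\Ext^k(M,\Sigma^t\Z_2)$, computed in unstable modules. If $G^k$ is the image of $\pi_n(Y_k)$ in $\pi_n(Y)$, then $G^k/G^{k+1}$ embeds naturally in $E_\infty^{k,n+k}$. For $Y=S^n$ we have $G^k=2^k\Z$ and $E_2^{k,n+k}=E_\infty^{k,n+k}=\Z_2$. By Bousfield's vanishing theorem \cite{Bo}, if $l<n$ is odd then $\Ext^k(\Sigma^l\Z_2,\Sigma^{n+k}\Z_2)=0$ for large $k$.

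Take $Y=SU(2j)$. Here $M$ has one basis element in each of the degrees $3,5,\ldots,n$, and the last one comes from the projection $Y\ar S^n$. By the exact sequences for $\Ext$, this projection is injective on $E_2^{k,n+k}$ for large $k$, hence also on $G^k/G^{k+1}$. It is injective on $\pi_n(Y)=\Z$ too, so $\bigcap G^k=0$. As each $G^k$ has finite index, there is $\alpha\in G^k\setminus G^{k+1}$ with $k$ arbitrarily large. Its projection to $S^n$ has degree an odd multiple of $2^k$. This degree is the Chern number $c_{2j}$, and the underlying real bundle has $p_j=\pm2c_{2j}$. Now map $\alpha$ to $\Pi$ by $SU(2j)\subset SO(d)\ar V_{m,n}$.
\end{proof}

\section{Immersions on small spheres}

A polynomial $m\times d$ matrix $B(x)$ over $R$ is {\em admissible} if it is injective on $x^\perp$ for all small $x\ne0$. Its invariant $\Omega(B)$ is then the same on all small spheres. For a family $B(x,\lambda)$, polynomial in both variables, we write $\Omega_B(\lambda)$.

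A polynomial mapping $g:\R^d\times\Lambda\ar\R^m$ is an {\em admissible family} if $D_xg$ is admissible for each $\lambda$, and then we put $\Omega_g=\Omega_{D_xg}$. This function is semialgebraically constructible. Indeed, the pairs $(\lambda,r)$ for which $g_\lambda$ immerses the sphere of radius $r$ form a semialgebraic set, and the invariant is constant on its components. The same applies to $\Omega_B$.

If $B$ is admissible, the least singular value of $B|x^\perp$ on the sphere of a small radius $r$ is a positive algebraic function of $r$, of degree bounded in terms of $\deg B$. So there is $N$, depending only on $n$, $m$ and $\deg B$, such that for every polynomial matrix $B'$
\begin{equation}\label{loj}
B+|x|^{2N}B'\ \text{ is admissible and has the same invariant as }B.
\end{equation}
Note also that $D(|x|^{2N}q)=|x|^{2N}Dq$ on $x^\perp$.

The proof of the next lemma adapts two devices from \cite{Gr}: removal of singularities, and the algebraic solution of an underdetermined differential equation.

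\begin{lemma}\label{integrate}
For each $m\times d$ matrix $B$ over $K[x]$ there is $g\in K[x]^m$ such that, for every ordering of $K$ for which $B$ is admissible, $Dg$ is admissible and $\Omega(Dg)=\Omega(B)$.
\end{lemma}

\begin{proof}
Regard the rows $b_1,\ldots,b_m$ as $1$--forms. It suffices to make a given row $b_i$ exact while changing the others only by exact forms.

First add to each $b_s$, $s\ne i$, the differential of $|x|^{2N}q_s$, where $q_s$ is a generic polynomial of degree $l=d+1$. This is allowed by (\ref{loj}). We claim that afterwards these $m-1$ forms do not vanish together on any formal curve $\gamma$ over $\overline K$ such that $\gamma'(0)\ne0$ and $\sum\gamma_\nu^2$ is a nonzero constant. Up to reparametrization, the $l$--jets of such curves depend on $d+(n-1)l$ parameters. For a fixed jet, the $l$--jets of the functions $q_s\circ\gamma$ are arbitrary. So the vanishing of all $b_s(\gamma')$ modulo $t^l$ imposes $(m-1)l$ independent affine conditions on the $q_s$. Since $(m-1)l\ge nl>d+(n-1)l$, the claim follows.

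Put $A=\widehat B$, $\Delta=\det(A^TA)$ and $\xi=\operatorname{adj}(A^TA)A^Te_i$, and regard $\xi$ as a derivation of $K[x]$. Let $J$ be the ideal generated by the entries of $A\xi-\Delta e_i$, and let $J^*$ be the ideal generated by $J,\xi J,\xi^2J,\ldots$ The set
$$\{a\in K[x]\ |\ aK[x]\subset\xi(K[x])+J\}$$
is an ideal containing $J$. It is stable under $\xi$, because $\xi(a)f=\xi(af)-a\xi(f)$. So it contains $J^*$. If $u$ is the sum of squares of generators of $J^*$, there is thus $f\in K[x]$ with $\xi f\equiv u$ modulo $J$.

Fix an ordering for which $B$ is admissible, and a small $x\ne0$ over the real closure. Then $\Delta(x)>0$. If $u(x)=0$, then $J$ vanishes along the formal integral curve $\gamma$ of $\xi$ through $x$, so that $A\gamma'=\Delta e_i$. This contradicts the claim. Hence $u(x)>0$.

If the rows of $A(x)$ other than $b_i$ have a nonzero common kernel, then $e_i\in\im A(x)$, and so $A\xi=\Delta e_i$ at $x$. The kernel is then spanned by $\xi(x)$, and both $b_i(\xi)=\Delta$ and $df(\xi)=u$ are positive there. Therefore the linear homotopy from $b_i$ to $df$ keeps $A(x)$ injective for all small $x\ne0$.
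\end{proof}

\begin{prop}\label{families}
Suppose that a polynomial family $B(x,\lambda)$ is admissible for each $\lambda$ in a Zariski open set $U\subset\Lambda$. Then there is an admissible family $g$ with $\Omega_g=\Omega_B$ on $U$ and $\Omega_g=0$ on $\Lambda\setminus U$.
\end{prop}

\begin{proof}
Take an irreducible component $Z$ of $\Lambda$. If it misses $U$, let $g'$ be the standard inclusion. Otherwise obtain $g'$ from Lemma \ref{integrate} over $\R(Z)$, multiplying by the square of a common denominator. There is a polynomial $h\not\equiv0$ on $\Lambda$ such that $g'$ has the required properties where $h\ne0$. By noetherian induction some $g''$ has them where $h=0$. By (\ref{loj}) we may take $g=h^2g'+|x|^{2N}g''$.
\end{proof}

\begin{lemma}\label{frames}
For each $m\times n$ matrix $A$ over $K[x]$ there is an $m\times d$ matrix $B$ over $K[x]$ with the following property. For every ordering for which $A(x)$ is injective at all small $x\ne0$, the matrix $B$ is admissible and $\Omega(B)$ is the class of $A$ on a small sphere.
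\end{lemma}

\begin{proof}
If $m=d$, append the cross product of the columns of $A$. Let $m>d$, $A'=A\oplus1$ and $y=A'(x)x=(y',y_{m+1})$. The image of $x\mapsto[y]$ in $\Pp^m$ has dimension at most $d<m$. So after a constant rotation of the target we may assume that $y'\ne0$ whenever $y\ne0$. Let $T(x)$ be the result of applying in turn
$$(z',z)\mapsto\Big(z',\,z+(1-y_{m+1})\frac{\langle y',z'\rangle}{|y'|^2}\Big),\qquad(z',z)\mapsto(z'-zy',\,z).$$
Both are linearly homotopic to the identity through isomorphisms, and $TA'x=e_{m+1}$. Let $B$ consist of the first $m$ rows of $|y'|^2TA'$. Its kernel is spanned by $x$, on which both the remaining row and $x^T$ are positive. So $[\widehat B]=[A']$, and (\ref{stab}) applies.
\end{proof}

\section{Sums of signs}

\begin{prop}\label{IE}
If $g$ is an admissible family, then $\I_2\circ\Omega_g$ is algebraically constructible. So are $\I\circ\Omega_g$ and $E\circ\Omega_g$, when defined.
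\end{prop}

\begin{proof}
Put $A=\widehat{D_xg}$. If $m=d$, the signed maximal minors of $A$ containing the last row form a nonzero normal field on each small sphere. So $E+1$ is, up to a fixed sign, the local degree of a polynomial family with isolated zeros, and \cite[Theorem 3.4]{PS} applies.

For the other two we may assume that $m=2n$. Let $K=\R(Z)$ be as in Lemma \ref{criterion}, and let $L=K((r))((\varepsilon))$, with $r,\varepsilon>0$. For a generic constant matrix $C$ the system $(A(x)+\varepsilon C)w=0$ has only simple solutions in $\A^d\times\Pp^n$, all in the chart $w_1=1$. Up to a fixed sign, $\I$ is the sum of the signs of the Jacobian, in this chart, over the real solutions with $|x|\le r$, and $\I_2$ is the parity of their number \cite{KS}, \cite{KN}.

As $\varepsilon$ is infinitesimal, no real solution has $r^2\le|x|\le r$. So for real solutions the conditions $|x|\le r$ and $v(x)>v(r)$ are equivalent. Now apply Lemmas \ref{count} and \ref{criterion}.
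\end{proof}

Let $n=4j-1$ and $c=2j$, so that $d=2c$. Put $\widetilde V=\widetilde V_{d+c,d}$, fix independent vectors $a,b\in\R^{d+c}$, and set
$$\Sigma=\{A\in\widetilde V\ |\ a,b\in\im A\}.$$
This is a closed submanifold of codimension $d$, with normal coordinates given by the classes $\bar a,\bar b$ in the cokernel of $A$. It is connected, since $A\mapsto(A\inv a,A\inv b)$ fibres it over $\widetilde V_{d,2}$ with connected fibres.

Take $\kappa>0$. To a mapping $A:S^n\ar\widetilde V\setminus\Sigma$ we attach two integers, which do not depend on $\kappa$.
\begin{itemize}
\item The conditions $a\pm\kappa b\in\im A$ define two disjoint closed submanifolds of $\widetilde V\setminus\Sigma$ of codimension $c$, cooriented by the cokernel of $A$. Let $N_+$ be the linking number of their preimages in $S^{2c-1}$.
\item The complex matrix $(A\,|\,a+i\kappa b)$ is injective. Let $N_-$ be its class in $\pi_{2c-1}(U(d+c)/U(c-1))=\Z$, that is, the algebraic number of points at which a generic extension to the ball is not injective.
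\end{itemize}

\begin{lemma}\label{formula}
There are signs, independent of $A$, such that $2P[A]=\pm N_-\pm N_+$.
\end{lemma}

\begin{proof}
Both numbers are homomorphisms on $\pi_n(\widetilde V\setminus\Sigma)$. By transversality this group maps onto $\pi_n(\widetilde V)$, and the kernel is generated by small spheres normal to $\Sigma$. These are all freely homotopic up to orientation. On such a sphere $N_+$ is the linking number of the great spheres $\bar a\pm\kappa\bar b=0$, and $N_-$ is, up to sign, the degree of $\bar a+i\kappa\bar b$. Both are $\pm1$. So one of $N_-\pm N_+$ factors through $\pi_n(\widetilde V)$.

It remains to evaluate it on the classes coming from $\pi_n(SO(d))$, which maps onto $\pi_n(SO(6j))$. Represent such a class by matrices with a fixed image orthogonal to $a$ and $b$. Then $N_+=0$, while $N_-$ is the obstruction which defines the Chern number $c_{2j}$ of the complexified bundle. So $N_-=\pm p_j$.
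\end{proof}

\begin{prop}\label{P}
If $g$ is an admissible family and $P$ is defined, then $P\circ\Omega_g$ is a sum of signs of polynomials.
\end{prop}

\begin{proof}
We may assume that $m=6j-1$, so that $A=\widehat{D_xg}$ has size $(d+c)\times d$. Let $K=\R(Z)$ and
$$L=K((\theta))((r))((\delta))((\varepsilon)).$$
We take $r,\delta,\varepsilon>0$ and allow both signs of $\theta$. We shall write one system which counts $N_-$ for $\theta<0$ and $N_+$ for $\theta>0$.

Choose $a,b$ generic. Then the vectors $-(a\pm\sqrt\theta\,b)$ are regular values of $(y,w)\mapsto A(y)w$, and the square system $A(y)w=a$, $A(y)w'=b$ has finitely many solutions. These are algebraic over $K$, so $A(y)\in\widetilde V\setminus\Sigma$ for all real $y$ with $0<|y|\le2r$. Next choose a generic vector $z$ and generic matrices $C_0,C_1$, and put $\eta=\delta\sqrt\theta\,z$ and
$$M_\pm(x)=\big(A(x\pm\eta)\,\big|\,a\pm\sqrt\theta\,b\big)+\varepsilon(C_0\pm\sqrt\theta\,C_1).$$
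Consider the $3d$ equations
\begin{equation}\label{system}
M_+(x)w_+=0,\qquad M_-(x)w_-=0
\end{equation}
on $\A^d\times\Pp^d\times\Pp^d$. The matrices $C_0\pm\sqrt\theta\,C_1$ vary independently. So, by the Bertini--Sard theorem, all solutions over $\overline L$ are simple and have the form $w_\pm=(w_0\pm\sqrt\theta\,w_1:1)$. Separating the coefficients of $1$ and $\sqrt\theta$, we get a square system $G(x,w_0,w_1)=0$ over $L$.

Since $\delta$ and $\varepsilon$ are infinitesimal and $A$ avoids $\Sigma$, there is no real solution with $r^2\le|x|\le r$. By Lemma \ref{count}, the sum of $\sgn\det DG$ over the real solutions with $|x|\le r$ equals
$$\psi_0(\sigma)+\psi_1(\sigma)\sgn\theta,$$
where $\sigma$ is the ordering of $K$, and $\psi_0,\psi_1$ are sums of signs of elements of $K$. Let us compute this sum, taking $\kappa=\sqrt{|\theta|}$. The signs left unspecified below do not depend on $\sigma$.

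If $\theta<0$, then $M_-$ is the complex conjugate of $M_+$. The sum counts the points of the ball at which $M_+$ is not injective, with their intersection signs. On the boundary $M_+$ is infinitely close to $(A\,|\,a+i\kappa b)$. Hence $\psi_0-\psi_1=\pm N_-$.

If $\theta>0$, the sets
$$X_\pm=\{y\ |\ 0<|y|<2r,\ a\pm\kappa b\in\im A(y)\}$$
are disjoint oriented manifolds of dimension $c$. As $z$ is generic, $2\eta\notin X_+$ and $-2\eta\notin X_-$. Set $\varepsilon=0$ for a moment. A real solution of (\ref{system}) with $|x|\le r$ has $x\pm\eta\in X_\pm\cup\{0\}$, and the choice of $z$ excludes $0$. So these solutions correspond to the points of $(X_+-\eta)\cap(X_-+\eta)$, and they form a closed bounded subset of the affine chart, with $|x|<r$. The degree of $G$ on a neighbourhood of this set is, up to sign, the intersection number of the two manifolds, and restoring $\varepsilon$ does not change it. Since $c\ge2$, the closures of these manifolds are cycles in the ball modulo its boundary. So the intersection number is the linking number on the boundary, and $\psi_0+\psi_1=\pm N_+$.

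By Lemma \ref{formula}, $2P=\pm(\psi_0-\psi_1)\pm(\psi_0+\psi_1)$. Thus $P$ is one of the four functions $\pm\psi_0$, $\pm\psi_1$, and Lemma \ref{criterion} applies.
\end{proof}

\section{Projective cells and shears}

This section contains the two tools needed to construct families. The first one makes a mapping which is zero in homology null-homotopic, at the price of singularities of codimension at least two. It was suggested by Mikhalkin's theorem \cite{Mi} that closed connected manifolds of the same dimension are related by blow-ups and blow-downs. The second one avoids these singularities.

Let $W$ be a product of real projective spaces, of dimension $l\ge2$. It contains the affine chart $\R^l$. Put $W_0=W\setminus\{y\in\R^l\ |\ |y|<1\}$. An $l$--cell attached to a space $Y$ will be called {\em projective} if its attaching mapping extends to a mapping $\omega:W_0\ar Y$ for some such $W$.

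\begin{lemma}\label{cells}
Let $u:X\ar Y$ be a mapping of connected CW complexes which is zero in homology, with $X$ finite. Then $u$ becomes null-homotopic after finitely many projective cells are attached successively to $Y$.
\end{lemma}

\begin{proof}
Attach a projective cell for each $W$ and each homotopy class of mappings $W_0\ar Y$, and repeat this countably many times. In the union $Y^\infty$ every mapping defined on some $W_0$ extends to $W$. We shall show that each Postnikov stage of $Y^\infty$ is a product of Eilenberg--Mac Lane spaces of $\Z_2$--vector spaces. Then $u$ is null-homotopic in $Y^\infty$, and by compactness finitely many cells suffice.

Let $q\ge1$. For the nonorientable $W=\RP^2\times(\RP^1)^{q-1}$, a mapping $\partial W_0\ar S^q$ of degree $2$ extends to $W_0$, by Hopf's theorem. So all elements of $\pi_q(Y^\infty)$ have order at most $2$, and $\pi_1$ is abelian. For $W=\RP^1\times\RP^q$, the collapse $W\ar S^1\times S^q$ gives an extension of the Whitehead product $\partial W_0\ar S^1\vee S^q$ to $W_0$. So $Y^\infty$ is simple.

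Next, the homology of a product of Eilenberg--Mac Lane spaces of $\Z_2$--vector spaces is spanned by images of products of projective spaces. It is enough to check this for $K(\Z_2,q)$. By Serre's computation \cite{Se}, \cite[Chapter 1]{Sc}, the primitive cohomology classes of this space are spanned by the admissible $Sq^I\iota$ of excess at most $q$, and these remain independent under $\iota\mapsto x_1\cdots x_q\in H^q((\RP^\infty)^q)$. Dually, the image of the homology of $(\RP^\infty)^q$ generates the Pontryagin ring, which gives the assertion.

Suppose now that the $(q-1)$--st stage $G$ of $Y^\infty$ is such a product, and take $w:W\ar G$ with $\dim W=q+1$. As $W_0$ has the homotopy type of a $q$--complex, $w|W_0$ lifts to $Y^\infty$. The lift extends to $W$, and the extension lifts $w$ up to homotopy because $\pi_{q+1}(G)=0$. So the next Postnikov invariant, an element of $\operatorname{Hom}(H_{q+1}(G),\pi_q(Y^\infty))$, vanishes on all classes $w_*[W]$. Hence it is zero.
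\end{proof}

In the next lemma $K$ is a field with finitely many chosen orderings, and $R$ is any real closed extension inducing one of them.

\begin{lemma}\label{shear}
Let $Z\subset\A^d_K$ be a closed subvariety of codimension at least $2$, with $Z(R)\subset[8,13]^d$ for all $R$. There is $\Psi\in K(x)^d$ such that, for all $R$,
\begin{itemize}
\item[(a)] $\Psi$ is regular on $R^d$ and maps it into $R^d\setminus Z$;
\item[(b)] $\Psi:\Psi\inv(U)\ar U$ is a homeomorphism for a neighbourhood $U$ of $[-3,3]^d$;
\item[(c)] $\Psi$ is the identity on a line defined over $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Tarski--Seidenberg principle it suffices to consider the finitely many real closures of $K$. Let $\A^l$ be the span of the first $l$ coordinate axes. After a generic affine change of coordinates close to the identity, $\dim(Z\cap\A^l)\le l-2$ for all $l\ge1$, and the point at infinity of $\A^1$ is not in the projective closure $\overline Z$. In the new coordinates the cube lies in $(-4,4)^d$, and $Z(R)\subset(7,14)^d$. We first move the cube close to $\A^1$ by automorphisms of $R^d$ which fix $Z(R)$ and $\A^1$ pointwise.

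Fix $l\ge2$. For small generic $a,b\in\R^{l-1}$ put
$$q(t)=te_l+ta+t^2b,\qquad\pr(x)=x-q(x_l).$$
The fibres of $\pr$ are parabolas. Their common point at infinity $[b]$ is not in $\overline Z$, so $\pr|Z$ is proper and $\pr(Z)$ is closed. Let $h$ be the sum of squares of generators of its ideal, composed with $\pr$. A real point is a zero of $h$ exactly when the complex parabola through it meets $Z$. For $M\ge0$ the formula
$$\gamma_M(x)=\pr(x)+q\Big(\frac{x_l}{1+Mh(x)}\Big)$$
defines a biregular automorphism of $R^d$, since $h$ is constant on the parabolas. It fixes $Z(R)$ and $\A^1$.

For a closed semialgebraic set $S\subset\A^l\cap[-5,5]^d$ put
$$S'=\pr(S)\cup\{\pr(x)+q(sx_l)\ |\ x\in S,\ h(x)=0,\ 0\le s\le1\}\subset\A^l.$$
Given a neighbourhood of $S'$, some neighbourhood of $S$ is mapped into it by $\gamma_M$ for all large $M$. Indeed, near $S\cap h\inv(0)$ the whole arc from $x$ to $\pr(x)$ stays close to $S'$, and elsewhere $h$ is bounded away from zero.

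Let $S^0=S\setminus\A^{l-1}$. We claim that
\begin{equation}\label{drop}
\dim(S^0\cap h\inv(0))\le\dim S^0-2,
\end{equation}
where a negative dimension means that the set is empty. Since $a,b$ are small, a real point of a parabola through $S$ with $l$--th coordinate in $(7,14)$ has first coordinate less than $7$. So it is not in $Z$. The other points of the parabola through $x$ are
$$x+(t-x_l)\big(e_l+a+(t+x_l)b\big),\qquad t\in R(i)\setminus R.$$
Together with $x$, such a point determines $t$, $a$ and $b$. So the quadruples $(x,t,a,b)$, $x\in S^0$, for which it lies in $Z\cap\A^l$ form a semialgebraic set of dimension at most $\dim S^0+2(l-2)$. The pairs $(a,b)$ form a space of dimension $2(l-1)$, so (\ref{drop}) holds for generic $(a,b)$.

By (\ref{drop}), passing from $S$ to $S'$ lowers the dimension of the part outside $\A^{l-1}$. Start with the cube and $l=d$, repeat the step with new $a,b$ until the set lies in $\A^{l-1}$, and then decrease $l$. The sets stay in $[-5,5]^d$ if all $a,b$ are small enough. After finitely many steps we reach a subset of $\A^1$. So, for large $M$, the composition $\gamma$ of the corresponding automorphisms maps the cube into any given neighbourhood of $\A^1$.

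The linear projection along $\A^1$ is proper on $Z$, and $\A^1$ misses $Z$. So there is a polynomial $h_1(x_2,\ldots,x_d)$ vanishing on $Z$ with $h_1(0)=1$. Choose $M\in K$, large in all the orderings, so that $h_1\ne0$ on the image of the cube under $\gamma$, and put
$$\Psi(x)=\gamma\inv(x_1h_1,x_2,\ldots,x_d).$$
The argument of $\gamma\inv$ is never in $Z(R)$, because either $h_1\ne0$ there or its first coordinate is $0$. This gives (a). Properties (b) and (c) are clear from the formula.
\end{proof}

\section{Families with a prescribed invariant}

Let $K_k=\R(t_1,\ldots,t_k)$, $k\ge1$. We choose the $2^k$ orderings in which $t_1$ or $t_1-1$ is a positive infinitesimal and, for $i\ge2$, $|t_i|$ is less than every positive element of $K_{i-1}$. The one with $t_1>1$ and all $t_i>0$ will be called {\em positive}. In this section $R$ runs through all real closed extensions which induce a chosen ordering. An element of $R$ bounded by a real number has a standard part, denoted by $\st$.

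Let $X\subset R^p$ be defined by polynomial inequalities over $K_k$. Take a finite tuple $\rho$ of rational functions over $K_k$ which, for all $R$, are regular on $X$ and bounded there by one real constant. The closure $T$ of the set of all values of $\st\rho$ is a compact subset of a real Euclidean space. A mapping
$$f=\Phi\circ\st\rho:X\ar Y,\qquad\text{with }\Phi:T\ar Y\text{ continuous},$$
will be called {\em tame}. Tameness is preserved by composition with continuous mappings on the left and with regular mappings over $K_k$ on the right.

If $Y=V_{m,n}$, approximate $\Phi$ within $1/2$ by a real polynomial $\widetilde\Phi$. Then $\widetilde f=\widetilde\Phi(\rho)$ is a regular mapping into $\widetilde V_{m,n}$, and any two such approximations are linearly homotopic. So, for each chosen ordering, $f$ has a {\em class} in $\Pi$ on each semialgebraic $n$--sphere in $X$. Likewise a tame $f:R^n\ar V_{m,n}$ has a class if it is {\em based}, that is, equal to the base point $*$ for $|x|\ge1$. For a tame mapping into a space $Y_i$ of (\ref{chain}), the class will mean the class of its composition with $Y_i\ar V_{m,n}$.

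\begin{lemma}\label{extend}
Let $f:R^n\ar Y_i$, $i\ge1$, be tame over $K_k$ and based. There are a closed bounded set $\Theta'\subset R^d$ and a mapping $H':R^d\setminus\inter\Theta'\ar Y_{i-1}$, tame over $K_k$, such that
\begin{itemize}
\item[(a)] the class of $H'$ on a round sphere enclosing $\Theta'$ is, up to sign, the class of $f$;
\item[(b)] $H'=*$ near each sufficiently distant point of a line defined over $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y=Y_{i-1}$, and let $u:X\ar Y$ be the restriction of $Y_i\ar Y$ to a finite connected subcomplex containing the values of $f$. By Lemma \ref{cells}, $u$ is null-homotopic in a space $Y^+$ obtained from $Y$ by attaching finitely many projective cells. Let $CY$ be the reduced cone. Choose a pointed homotopy $u_s:X\ar CY\cup Y^+$, $s\in\R$, which is constant for $s\le-1$, lies in $CY$ for $|s|\le1$, equals $u$ for $1\le s\le10$, lies in $Y^+$ for $10\le s\le11$, and is constant for $s\ge11$. With ${\bf1}=(1,\ldots,1)$, put
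$$H_0(x+s{\bf1},s)=u_{\st s}(f(x)),\qquad\Theta=\{(x+s{\bf1},s)\ |\ |x|\le2,\ |s|\le1\},$$
and $Q=[8,13]^d$. Here $\st s$ is taken in the circle $\RP^1$, so $H_0$ is tame on $R^d$. It maps $Q$ into $Y^+$, the complement of $Q$ into $CY$, and the complement of $Q\cup\inter\Theta$ into $Y$. It equals $*$ outside $[-13,13]^d$. Its class on $\partial\Theta$ is, up to sign, that of $f$.

We now remove the cells of $Y^+$, in the reverse order of attachment. Suppose that $H$ is tame on $R^d\setminus Z$, where $Z$ is as in Lemma \ref{shear}, that $H=H_0$ outside $Q$, and that $H$ maps $Q\setminus Z$ into $Y^-\cup e$. Here $e=\{|y|<1\}\subset\R^l$ is a projective cell, attached to $Y^-\supset Y$ by $\omega:W_0\ar Y^-$. At the start $H=H_0$ and $Z=\emptyset$. Write $H=\Phi\circ\st\rho$.

Take a continuous $G:CY\cup Y^-\cup e\ar\R^l$ which is the identity on $\{|y|\le1/2\}$ and a nonzero constant outside $e$. Choose a real polynomial mapping $p$ with $|p-G\circ\Phi|<1/8$ on $T$, and put $\zeta=p(\rho)$. After adding a small generic constant to $p$, the Zariski closure of $\zeta\inv(0)$ has codimension at least $l\ge2$. Add it to $Z$. The new real points of $Z$ are zeros of $\zeta$. So they are mapped by $H$ into $e$, and lie in $Q$.

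Using a cut-off function, define $\Phi'$ to be $p$ where $\Phi\in\{|y|\le1/4\}$, to be $\Phi$ where $\Phi\notin\{|y|<1/2\}$, and to be a convex combination of the two in between. Then $\Phi'$ takes the value $0\in e$ only where $\Phi\in\{|y|<1/8\}$. Let $\varrho(y)=\omega(y/|y|^2)$ on $e\setminus\{0\}$, and let $\varrho$ be the identity outside $e$.

Embed $W$ in a Euclidean space by the matrices of orthogonal projections onto lines. The coordinates of the point $\zeta/|\zeta|^2\in R^l\subset W$ are bounded and regular outside the new $Z$. Append them to $\rho$. The new compact set consists of pairs $(z,w)\in T\times W$, and $w=p(z)/|p(z)|^2$ whenever $p(z)\ne0$. Moreover $w\in W_0$ whenever $|p(z)|<1$. So the formulas
$$(z,w)\mapsto\begin{cases}\omega(w)&\text{if }\Phi(z)\in\{|y|<1/4\},\\ \varrho(\Phi'(z))&\text{if }\Phi'(z)\ne0\end{cases}$$
agree on the intersection of two open sets which cover it. They define a new tame mapping, which equals $H_0$ outside $Q$ and maps $Q\setminus Z$ into $Y^-$.

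When all the cells are removed, we have a tame $H:R^d\setminus(Z\cup\inter\Theta)\ar Y$. Take $\Psi$ from Lemma \ref{shear}, and put $H'=H\circ\Psi$ and $\Theta'=\Psi\inv(\Theta)$. Since $\Theta\subset[-3,3]^d$, the mapping $\Psi$ is a homeomorphism of a neighbourhood of $\Theta'$ onto a neighbourhood of $\Theta$. So $\Theta'$ is closed and bounded, and $R^d\setminus\inter\Theta'$ is a deformation retract of $R^d\setminus\{\Psi\inv(0)\}$. Hence a sphere enclosing $\Theta'$ is homotopic in this set to $\partial\Theta'$, up to orientation. This gives (a), and (b) follows from Lemma \ref{shear} (c).
\end{proof}

\begin{prop}\label{germ}
Let $\alpha\in F^k\Pi$, $k\ge1$. There is a matrix $B$ over $K_k[x]$ which is admissible for the $2^k$ chosen orderings, with $\Omega(B)=\pm\alpha$ for the positive one and $\Omega(B)=0$ for the others.
\end{prop}

\begin{proof}
Represent $\alpha$ as in (\ref{chain}). For $i=1,\ldots,k$ we construct a based mapping $f_i:R^n\ar Y_{k+1-i}$, tame over $K_i$, whose class is $\pm\alpha$ for the positive ordering and $0$ for the others.

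Write the first arrow of (\ref{chain}) as a mapping $f:\R^n\cup\{\infty\}\ar Y_k$ equal to $*$ for $|x|\ge1$. Put $f_1(x)=f(\st x)$ if $\st t_1=1$, and $f_1=*$ if $\st t_1=0$.

Given $f_i$ with $i<k$, take $H'$ and $\Theta'$ from Lemma \ref{extend}, in coordinates in which the line is the first axis. Choose a point $p$ on this axis and $\varepsilon>0$, both over $K_i$, such that $\Theta'$ lies in the half-space $y_1\ge p_1+1$ and $H'=*$ on the closed $\varepsilon$--ball about $p$. Put $t=t_{i+1}$ and
$$f_{i+1}(x)=H'\Big(p+\varepsilon\,\frac{(t,x)}{t^2+|x|^2}\Big).$$
The argument of $H'$ parametrizes the sphere $|y-p|^2=(\varepsilon/t)(y_1-p_1)$ without the point $p$, and lies in the $\varepsilon$--ball if $|x|\ge1$. As $t$ is infinitesimal over $K_i$, this sphere encloses $\Theta'$ for $t>0$. For $t<0$ it bounds a ball disjoint from $\Theta'$. So $f_{i+1}$ is tame and based. Its class is, up to sign, that of $f_i$ if $t>0$, and it is zero if $t<0$.

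Finally apply Lemma \ref{extend} to $f_k$. We get a tame mapping into $V_{m,n}$, defined outside a bounded set. Let $\widetilde H$ be its regular approximation. Then $\widetilde H(x/|x|^2)$ is regular and injective for small $x\ne0$, and has the required classes on small spheres. Multiply it by the square of its least common denominator, and apply Lemma \ref{frames}.
\end{proof}

\begin{theorem}\label{example}
Let $\alpha\in F^k\Pi$, $k\ge1$. There are an irreducible nonsingular curve $C$ consisting of two ovals $C_-$, $C_+$, and an admissible family $g$ on $\Lambda=C\times\R^{k-1}$, such that $\Omega_g$ has the constant value $\pm\alpha$ on $C_+\times(0,\infty)^{k-1}$ and vanishes elsewhere.
\end{theorem}

\begin{proof}
Multiplying the matrix of Proposition \ref{germ} by a square, we may assume that it is polynomial in $t$. Consider the real $t$ at which it is admissible, with the same invariant as for the positive ordering if $t_1>1$ and all $t_i>0$, and with invariant $0$ otherwise. They form a semialgebraic set, whose defining conditions hold in the chosen orderings. The signs of the finitely many polynomials involved are given by their lowest terms. So the set contains all $t$ with
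$$t_1\in[s_1,s_2]\cup[s_3,s_4],\qquad0<|t_2|\le\eta,\qquad0<|t_{i+1}|\le t_i^{2N}\quad(i\ge2),$$
for suitable $0<s_1<s_2<1<s_3<s_4$, $\eta>0$ and $N$.

Let $C$ be the curve $y^2=-\prod_i(t_1-s_i)$, and let $C_+$ be its oval over $[s_3,s_4]$. Substitute
$$t_2=\frac{\eta\lambda_2}{1+\lambda_2^2},\qquad t_{i+1}=\frac{t_i^{2N}\lambda_{i+1}}{1+\lambda_{i+1}^2}\quad(i\ge2),$$
clear the positive denominators, and apply Proposition \ref{families} with $U=\{\lambda_2\cdots\lambda_k\ne0\}$.
\end{proof}

The next argument is the easy half of the fan criterion of Becker and Br\"ocker \cite{BB}.

\begin{cor}\label{divisible}
Let $\chi:\Pi\ar\Gamma$ be a homomorphism such that $\chi\circ\Omega_g$ is algebraically constructible for every admissible family. Then $\chi(F^k\Pi)\subset2^k\Gamma$ for all $k\ge1$.
\end{cor}

\begin{proof}
For the family of Theorem \ref{example} write $\chi\circ\Omega_g=\sum\sgn(h_i)\gamma_i$, with $h_i\not\equiv0$. Expand $h_i$ in powers of $\lambda_2,\ldots,\lambda_k$, with coefficients polynomial functions on $C$. Let $c_i\lambda^{e_i}$ be the term which dominates when $1\gg|\lambda_2|\gg\cdots\gg|\lambda_k|>0$. As $C$ is irreducible, each oval has a point at which no $c_i$ vanishes. Over these two points fix such values of $|\lambda_2|,\ldots,|\lambda_k|$ and take all signs. On the resulting $2^k$ points the sum of $\sgn h_i$ is $0$ or $\pm2^k$, while the sum of $\chi\circ\Omega_g$ is $\pm\chi(\alpha)$.
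\end{proof}

\section{Immersions of spheres --- the classification}

\begin{theorem}\label{main}
Let $2\le n<m\le2n$. Call a homomorphism $\chi$ on $\Pi=\pi_n(V_{m,n})$ constructible if $\chi\circ\Omega_g$ is algebraically constructible for every real algebraic set $\Lambda$ and every admissible family $g:\R^{n+1}\times\Lambda\ar\R^m$.
\begin{itemize}
\item[(a)] A homomorphism $\chi:\Pi\ar\Z$ is constructible if and only if an odd multiple of $\chi$ is an integer combination of those of $\I$, $E$, $P$ which are defined for $(n,m)$.
\item[(b)] A homomorphism $\chi:\Pi\ar\Z_2$ is constructible if and only if $\chi=0$ or $\chi=\I_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Both conditions are sufficient by Propositions \ref{IE} and \ref{P} and Lemma \ref{criterion} (b).

Let $\chi:\Pi\ar\Z$ be constructible. By Lemma \ref{basis}, $\chi=a\I+bE+cP$ with rational coefficients, undefined terms being omitted. If $\I$ is defined, it is the only term and it is onto $\Z$, so $a\in\Z$. If $E$ is defined, Corollary \ref{divisible} and Lemma \ref{filtration} (b) give $2b\in2\Z$, so $b\in\Z$. If $P$ is defined, it follows that $cP=\chi-bE$ is integer valued and constructible. By Corollary \ref{divisible} and Lemma \ref{filtration} (c), an odd multiple of $2^kc$ lies in $2^k\Z$. So $c$ has an odd denominator.

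If $\chi:\Pi\ar\Z_2$ is constructible, then it vanishes on $\ker\I_2$, by Corollary \ref{divisible} and Lemma \ref{filtration} (a).
\end{proof}

Let $m=n+2$ and $n\ge3$, so that $\Pi=\pi_n(SO)$. If $n=4j-1$ then $\Pi=\Z$, and on a generator
$$P=\pm\tfrac12a_j(2j-1)!,$$
where $a_j=2$ for odd $j$ and $a_j=1$ for even $j$ \cite{Ke}. These numbers are $1,3,120,2520,\ldots$, and they are even for $j\ge3$. If $n\equiv0,1$ modulo $8$ then $\Pi=\Z_2$. In this case $\I_2$ is the Stiefel--Whitney number $w_{n+1}$ of a bundle over $S^{n+1}$, which vanishes \cite{BM}. In the remaining cases $\Pi=0$. We obtain:

\begin{cor}\label{codim2}
Let $m=n+2$, $n\ge3$ and $\Pi\ne0$. The Smale invariant is algebraically constructible in every admissible family if and only if $n=3$ or $n=7$. For $n=4j-1$ its multiple $N\Omega$ has this property if and only if $N$ is divisible by the largest power of $2$ dividing $\frac12a_j(2j-1)!$. \hfill$\Box$
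\end{cor}

\begin{theorem}\label{converse}
Suppose that $m=2n\ge4$, or that $(n,m)$ is $(3,5)$ or $(7,9)$. A function $\phi:\Lambda\ar\Pi$ equals $\Omega_g$ for some admissible family $g$ if and only if it is algebraically constructible.
\end{theorem}

\begin{proof}
Necessity has been proved. As $\Pi$ is cyclic, we have to realize a generator multiplied by $\sum_s\sgn h_s$, for any polynomials $h_s$. Note that $y\mapsto hy+y^2$ has local degree $\sgn h$ at $0$ for every real $h$.

Let $m=2n$. Put
$$f=\prod_s\big(x_1+i(h_s(\lambda)x_2+x_2^2)\big),\qquad F=(\operatorname{Re}f,\operatorname{Im}f,x_3,\ldots,x_n).$$
Then $F$ has local degree $\sum\sgn h_s$. For $(x',z)\in\R^n\times\R$ put $g=(x',zF(x'))$. This generalizes an example in \cite[Section 4]{KNS}. On a small sphere $x'$ is a local coordinate system where $z\ne0$, and $\partial g/\partial z=(0,F)\ne0$ where $z=0$. So $g$ is admissible. Subtract a small regular value from $F$. The two hemispheres are mapped to the graphs of $\pm|z|F$, which meet over the zeros of $F$. Up to a factor depending only on $n$, the intersection sign is $\sgn\det DF$. Hence the intersection number is $\pm\sum\sgn h_s$, taken modulo $2$ if $n$ is odd.

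For $n=3$ or $7$ let $\mu(x)$ be the matrix of left multiplication by the quaternion or octonion $x$. Its class generates $\pi_n(SO)$. Append a zero row to
$$\prod_s\mu\big(h_s(\lambda)x_1+x_1^2,x_2,\ldots,x_d\big)$$
and apply Proposition \ref{families} with $U=\Lambda$.
\end{proof}

\noindent{\em Remark.} For homomorphisms to $\Z/2^r$, $r\ge2$, Corollary \ref{divisible} gives a necessary condition for constructibility, and we do not know whether it is sufficient. Nor have we described, outside the cases of Theorem \ref{converse}, the set of all functions $\Omega_g$ on a given $\Lambda$.

\end{document}
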